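\documentclass[aps,reprint,prx]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vR}{\mathbf{R}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{An area law for axial gauge fields in engineered Weyl semimetals:\\ Quantum dynamics through the nodes and optical lattice probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the center-of-mass response of lattice Weyl semimetals to slowly varying axial gauge fields from the full Schr\"odinger dynamics. First, we show that the semiclassical Hall drift due to $\bE_5$ is in general not the limit of slow driving. The pairs excited by a moving node add a displacement that stays finite as the duration $T$ grows, and we compute it. Second, we prove that time-reversal symmetry reduces this term to $O(T^{-1/2})$, for any number of bands. The charge pumped by a cycle of $\bE_5$ then equals, up to an integer, the chirality-weighted area enclosed by the node trajectories, divided by $4\pi^2$. For the cold-atom model of Roy, Kolodrubetz, Goldman and Grushin, this gives a universal signal that needs no momentum selection. Finally, we show that the wavepacket drift along $\bB_5$ predicted for that model violates an exact bound, and that a twisted $\bB_5$ binds a number of atoms fixed by the same area.
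\end{abstract}
\maketitle

\section{Introduction}

A gauge field need not be of electromagnetic origin. In a Weyl semimetal, a perturbation that displaces a band-touching point acts on nearby quasiparticles as a vector potential. Opposite displacements of two nodes define an axial potential, whose derivatives are the fields $\bE_5$ and $\bB_5$~\cite{Cortijo,Ilan}. Axial fields have been engineered in acoustic and photonic crystals~\cite{Peri,Jia}, and Weyl bands have been realized in a quantum gas~\cite{Wang}.

Roy \textit{et al.}~\cite{Roy} proposed optical lattices in which both fields are tunable. From semiclassical equations they predicted a Hall drift due to $\bE_5$, as well as cyclotron orbits and a drift along the field due to $\bB_5$. These signals depend on the momentum of the wavepacket. They are also largest next to a node, where the semiclassical equations cease to apply.

The current driven by moving nodes has been approached from several sides. Ishizuka \textit{et al.}~\cite{Ishizuka} described it as electromagnetic induction in momentum space, and Harada and Ishizuka~\cite{Harada} applied this picture to nodes set in orbit by a precessing magnetization. Both works use the adiabatic Berry-phase formula. Other treatments use kinetic theory with relaxation~\cite{Sukhachov}, or Floquet--Keldysh theory for fast drives~\cite{Watanabe}. That node momenta can fix unquantized responses is known from anomaly arguments~\cite{Gioia}. The adiabatic formula itself is established for insulators~\cite{Thouless,Panati}, and rigorous results for Dirac semimetals exist for a weak uniform force~\cite{Cances}.

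For a moving Weyl node, slow driving does not by itself justify the adiabatic formula. A sweep of duration $T$ excites a density of order $1/T$ of particle-hole pairs, as an ordinary electric field does~\cite{Vajna}. These pairs then travel for a time of order $T$. Their displacement is therefore as large as the Hall drift, however slow the sweep.

In this work, we obtain the slow-driving limit of the exact dynamics, including this term. We then prove that time reversal cancels it, with a quantitative error bound, which leaves a universal area law. The induction picture used to evaluate the Berry term is that of Refs.~\cite{Ishizuka,Harada}. To our knowledge, the finite pair correction and the proof that the area law survives the passage through the nodes are new. We also obtain two lattice results for $\bB_5$, one of which corrects a prediction of Ref.~\cite{Roy}.

Section~\ref{sec:models} specifies the models. Section~\ref{sec:probes} states and derives the responses to $\bE_5$ and $\bB_5$, and Sec.~\ref{sec:concl} discusses their scope. Two Appendices treat the passage through a node.

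\section{Models and moving Weyl nodes}\label{sec:models}

\subsection{Axial gauge fields and node trajectories}

We consider noninteracting particles with a finite-dimensional Bloch Hamiltonian $H(\vk,s)$. It is periodic in $\vk$, and smooth in $\vk$ and in $s=t/T\in[0,1]$. We set $\hbar=1$, measure positions in primitive lattice vectors, and write $\eps=1/T$. A dot denotes $\partial_s$, and $\nabla$ acts on $\vk$. Let $P$ project on the lowest $n$ bands, and let $g=(E_{n+1}-E_n)/2$. We make three assumptions.

(i) The gap vanishes only at finitely many Weyl nodes $\vk=\vw_a(s)$. Near each node, the two touching bands are described to linear order by
\begin{equation}
\bm\sigma\cdot\mathcal D_a(s)\,[\vk-\vw_a(s)],\qquad \chi_a=\sgn\det\mathcal D_a=\pm1,
\end{equation}
plus a multiple of the identity.

(ii) The nodes move with nonzero speed along disjoint simple curves. In a \emph{ramp} these are open arcs. In a \emph{cycle}, $H$ is smooth and periodic in $s$, and the curves are contractible loops.

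(iii) For $\vk$ on these curves and for all $s$, bands $n$ and $n+1$ are separated from the other bands. This is automatic in two-band models.

Node $a$ feels the electric field $-\partial_t\vw_a$. For a pair at $\pm\mathbf b$ this is $\pm\bE_5$. We call the system time-reversal invariant if a fixed antiunitary $\Theta$ satisfies $\Theta H(\vk,s)\Theta^{-1}=H(-\vk,s)$ for every $s$.

Below, $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of $\vk$, $s$ and $\eps$. Let $\delta$ be the distance from $\vk$ to the trajectories, attained at $s=s_0$. By (i) and (ii), in a thin fixed tube around the trajectories,
\begin{equation}
g(\vk,s)\asymp\delta+|s-s_0|, \label{eq:gap}
\end{equation}
where the distance $|s-s_0|$ is taken modulo $1$ for a cycle. Outside the tube, $g\asymp1$.

\subsection{A two-parameter lattice model}

We combine the staggered mass $M$ and the staggered hopping $\Delta$ that Ref.~\cite{Roy} added to the cubic model of Ref.~\cite{Dubcek}. In the rotated frame of Ref.~\cite{Roy}, with unit hopping,
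\begin{align}
H&=\begin{pmatrix}m&\xi^*\\ \xi&-m\end{pmatrix},\qquad m=M+2\cos k_z,\nonumber\\
\xi&=1+e^{ik_y}+(\Delta e^{ik_y}-1)e^{ik_x}. \label{eq:model}
\end{align}
The model is time-reversal invariant, with $\Theta$ equal to complex conjugation. We parametrize it by
\begin{equation}
\Delta=1-2\cos K,\quad M=-2\cos\theta,\quad 0<K,\theta<\pi .
\end{equation}
A zero of $\xi$ requires its two terms to have equal moduli, that is, $\cos k_y=-\cos K$. This gives four nodes,
\begin{equation}
\vw=\pm(K,\pi-K,\pm\theta),\qquad \chi=\sgn(w_xw_z), \label{eq:nodes}
\end{equation}
since $\det\mathcal D=2(1+\Delta)\sin w_x\sin w_z$. Any smooth simple loop in the $(K,\theta)$ square, traversed with nonzero speed, satisfies (i)--(iii). We denote its signed area by
\begin{equation}
\mathcal S=\oint K\,d\theta .
\end{equation}

Optical schemes that control $M$ and $\Delta$ are described in Ref.~\cite{Roy}. A loop amounts to modulating the two in quadrature, as in one-dimensional pumping experiments~\cite{Lohse,Nakajima}.

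\section{Quantum probes for $\bE_5$ and $\bB_5$}\label{sec:probes}

\subsection{General formalism and main results}

We prepare the state $f(\vk)P(\vk,0)$, where $f$ is a bounded weight independent of $T$. Filled bands have $f=1$. A lower-band wavepacket of a two-band model is described by its momentum distribution $f$. Let $\rho$ solve $i\eps\dot\rho=[H,\rho]$ with $\rho(0)=P(0)$. The exact displacement, summed over the particles in a unit cell (or that of the normalized wavepacket), is
\begin{equation}
\Delta\vR=T\int_\vk f\int_0^1ds\,\Tr(\rho\nabla H),\qquad \int_\vk\equiv\int\frac{d^3k}{(2\pi)^3}. \label{eq:def}
\end{equation}
Semiclassics~\cite{Sundaram} replaces it by the sum of
\begin{align}
\vR_{\rm band}&=T\int_\vk f\int_0^1ds\,\Tr(P\nabla H),\\
\vR_{\rm Berry}&=\int_\vk f\int_0^1ds\,\bm{\mathcal E},\qquad \bm{\mathcal E}=i\Tr P[\dot P,\nabla P].
\end{align}
The second term is the axial Hall drift of Ref.~\cite{Roy}. We write $\vv=\nabla(E_{n+1}-E_n)$ for the relative velocity of a pair, and establish three results.

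\emph{Slow-driving limit.} For any ramp or cycle and any continuous $f$,
\begin{equation}
\Delta\vR=\vR_{\rm band}+\vR_{\rm Berry}+\vR_{\rm pair}+o(1) \label{eq:limit}
\end{equation}
as $T\to\infty$. The new term is independent of $T$:
\begin{align}
\vR_{\rm pair}=\sum_a\int_0^1ds'\,&f(\vw_a(s'))\frac{|\mathcal D_a\dot\vw_a|^2(s')}{8\pi^3|\det\mathcal D_a(s')|}\nonumber\\
&\times\int_{s'}^1ds\,\vv(\vw_a(s'),s). \label{eq:pair}
\end{align}

\emph{Area law.} If the system is time-reversal invariant and $f$ is even in $\vk$, then
\begin{equation}
\Delta\vR=\vR_{\rm Berry}+O(T^{-1/2}). \label{eq:sym}
\end{equation}
For filled bands and one cycle, this becomes
\begin{equation}
\boxed{\Delta\vR=\mathbf m+\frac1{8\pi^2}\sum_a\chi_a\oint\vw_a\times d\vw_a+O(T^{-1/2})} \label{eq:area}
\end{equation}
with $\mathbf m\in\mathbb Z^3$ independent of $T$. The velocities, tilts and energies of the cones drop out, and so does the time dependence along the loop.

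\emph{Repeated cycles.} Under the hypotheses of Eq.~\eqref{eq:area}, suppose that $\bar\vv=\int_0^1\vv\,ds$ is nonzero at almost every point of the loops. Then, for each fixed $N$, the displacement after $N$ coherent cycles converges to $N$ times the limit in Eq.~\eqref{eq:area}.

\subsection{Hall drift and pair current due to $\bE_5$}

\subsubsection{Exact decomposition}

Let $R=\rho-P$ and $\mathbf Y=[\nabla P,P]$. We split operators into blocks with respect to $P$ and $1-P$. Differentiating $[H,P]=0$ shows that the off-diagonal part of $\nabla H$ is $-[H,\mathbf Y]$. Its expectation value is $i\eps\Tr(\dot\rho\,\mathbf Y)$, and $i\Tr(\dot P\,\mathbf Y)=\bm{\mathcal E}$. Since $\rho$ and $P$ are projectors, the block-diagonal part of $R$ is $(1-2P)R^2$. Hence, exactly,
\begin{align}
T\Tr(\rho\nabla H)={}&T\Tr(P\nabla H)+\bm{\mathcal E}+i\Tr(\dot R\,\mathbf Y)\nonumber\\
&+T\Tr[(1-2P)R^2\nabla H]. \label{eq:split}
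\end{align}

To control the last two terms we use the adiabatic theorem in the form of Ref.~\cite{Jansen}. Evolution from $s_1$ to $s_2$, starting in $P(s_1)$, obeys
\begin{equation}
\|R(s_2)\|\lesssim\eps\Big[\frac1{g(s_1)^2}+\frac1{g(s_2)^2}+\int_{s_1}^{s_2}\frac{ds}{g^3}\Big]. \label{eq:adiab}
\end{equation}
Together with Eq.~\eqref{eq:gap}, this gives
\begin{equation}
\|R\|\lesssim\beta_0\equiv\min(1,\eps/\delta^2),\qquad\int_0^\infty\beta_0\,d\delta=2\sqrt\eps .
\end{equation}
Perturbation theory gives $\|\mathbf Y\|\lesssim1/g$ and $\|\dot{\mathbf Y}\|\lesssim1/g^2$. After an integration by parts, the time integral of the third term in Eq.~\eqref{eq:split} is therefore $O(\beta_0/\delta)$. The volume element around a curve is $\lesssim\delta\,d\delta$, so this term contributes $O(\sqrt\eps)$ to $\Delta\vR$.

The last term is $O(\eps)$ outside the tube. Inside, let $\Pi$ project on bands $n$ and $n+1$. By (iii), the gapped adiabatic theorem~\cite{Kato,Avron} decouples $\Pi$ from the other bands, with an error $O(\eps)$ in the propagator. In a parallel-transported basis of $\Pi$, the decoupled evolution is generated by the $2\times2$ block of $H$. We write its traceless part as $\vd\cdot\bm\sigma$, with $|\vd|=g$.

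Let $p(\vk,s)\lesssim\beta_0^2$ be the excitation probability of this two-level problem. Then $R^2=p\,\Pi+O(\eps\beta_0)$, and $\int_\vk\beta_0\lesssim\sqrt\eps$. We arrive at
\begin{equation}
\Delta\vR=\vR_{\rm band}+\vR_{\rm Berry}+T\int_{\vk\in\rm tube}f\int_0^1ds\,p\,\vv+O(\sqrt\eps). \label{eq:master}
\end{equation}
Appendix~\ref{app:LZ} shows that the remaining integral converges to $\vR_{\rm pair}$, which proves Eq.~\eqref{eq:limit}.

As an example, take $f=1$ and a rigid isotropic cone displaced by $r(\cos2\pi s,\sin2\pi s,0)$, with $r>0$ small. To leading order, $\vv$ points along $(\sin\pi(s+s'),-\cos\pi(s+s'),0)$. Equation~\eqref{eq:pair} gives $2r^2\hat y/\pi^3$, comparable to the area term $\chi r^2\hat z/4\pi$ of the same node. The pair term does not depend on $\chi$, so it adds up for two nodes that orbit in phase. Thus Eq.~\eqref{eq:area} is false without a symmetry assumption.

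\subsubsection{Cancellation by time reversal}

Under time reversal the band velocities are odd in $\vk$. For even $f$ we thus have $\vR_{\rm band}=0$, and only the odd part of $p$ enters Eq.~\eqref{eq:master}.

This odd part does not vanish in general. In bases related by $\Theta$, the two-level Hamiltonians at $\pm\vk$ are complex conjugates, but both are traversed forward in time. Their transition probabilities differ for geometric reasons~\cite{Berry,Kitamura}. We need a bound on this difference that is uniform as the gap closes. Appendix~\ref{app:rec} proves
\begin{equation}
\big|\sqrt{p(\vk,s)}-\sqrt{p(-\vk,s)}\big|\lesssim\gamma+\beta(0)+\beta(s), \label{eq:rec}
\end{equation}
where
\begin{equation}
\gamma=\frac{\eps}{\delta+\sqrt\eps},\qquad\beta(s)=\min\Big(1,\frac{\eps}{g(\vk,s)^2}\Big).
\end{equation}
The two $\beta$ terms are needed only for cycles. By Eq.~\eqref{eq:gap}, both $\int\beta(s)\,ds$ and $\int\beta(0)\,ds_0$ are $O(\gamma)$. Multiplying Eq.~\eqref{eq:rec} by the sum of the two amplitudes, which is $O(\beta_0)$, we obtain
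\begin{equation}
\int_{\vk\in\rm tube}\int_0^1ds\,|p(\vk,s)-p(-\vk,s)|\lesssim\int\beta_0\gamma\,\delta\,d\delta\lesssim\eps^{3/2}.
\end{equation}
Since $\vv$ is bounded, Eq.~\eqref{eq:sym} follows.

\subsubsection{The enclosed area}

Let $\bm{\mathcal B}$ be the Berry curvature, with $\mathcal B_z=i\Tr P[\partial_{k_x}P,\partial_{k_y}P]$ and cyclic permutations. Away from the nodes, the Bianchi identity reads $\nabla\times\bm{\mathcal E}=\partial_s\bm{\mathcal B}$. Near node $a$, the field $\bm{\mathcal B}$ is a monopole of flux $2\pi\chi_a$ and $\bm{\mathcal E}=\dot\vw_a\times\bm{\mathcal B}$, up to terms of order $|\vk-\vw_a|^{-1}$. The latter contribute nothing on shrinking spheres. As distributions, the fields therefore satisfy the induction law~\cite{Ishizuka}
\begin{equation}
\nabla\times\bm{\mathcal E}-\partial_s\bm{\mathcal B}=2\pi\sum_a\chi_a\dot\vw_a\,\delta^3(\vk-\vw_a). \label{eq:faraday}
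\end{equation}

For a cycle, define $C_x(k_y,k_z)=\int dk_x\,ds\,\mathcal E_x/2\pi$. Away from the projected loops this is a Chern number, and hence an integer. Integrating Eq.~\eqref{eq:faraday} over $k_x$ and $s$ gives
\begin{equation}
(\partial_{k_y},\partial_{k_z})C_x=\sum_a\chi_a\oint(-dw_{a,z},dw_{a,y})\,\delta^2(\vk_\perp-\vw_{a,\perp}),
\end{equation}
where $\perp$ denotes the $(y,z)$ components. Each loop integral on the right is the gradient of the winding number $\nu_a(\vk_\perp)$ of the projected loop, extended periodically. Thus $C_x=m_x+\sum_a\chi_a\nu_a$, with an integer constant $m_x$.

The integral of $\nu_a$ is the signed area $\frac12\oint(\vw_a\times d\vw_a)_x$. For $f=1$, the $x$ component of $\vR_{\rm Berry}$ is $\int d^2k_\perp\,C_x/4\pi^2$. The other components are analogous, which proves Eq.~\eqref{eq:area}. Repeated cycles are treated in Appendix~\ref{app:LZ}.

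\subsubsection{Application to the lattice model}

In the model~\eqref{eq:model}, each of the four nodes has chirality-weighted area $-\mathcal S(1,1,0)$. The integer part vanishes. Indeed, $m>0$ throughout the cycle at $k_z=0$, and $\xi>0$ at $k_x=k_y=0$, so the Chern numbers are zero at these momenta, which lie outside the projected loops. At half filling there is one atom per cell, and the center of mass moves by
\begin{equation}
\Delta\vR=-\frac{\mathcal S}{\pi^2}(1,1,0)+O(T^{-1/2}). \label{eq:pump}
\end{equation}
For instance, the loop $K=\frac\pi2+\frac12\cos2\pi s$, $\theta=\frac\pi2+\sin2\pi s$ keeps $0<\Delta<2$ and has $\mathcal S=\pi/2$. The vector $(1,1,0)$ spans two spacings of the cubic lattice, so the cloud moves by $1/\pi$ of a spacing per cycle.

The condition for repeated cycles holds for every real-analytic loop. At $\vk=\vw(s')$ we have
\begin{equation}
\bar v_z=-4\sin k_z\int_{s'}^{s'+1}ds\,\frac{M(s)-M(s')}{g(\vk,s)} .
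\end{equation}
The vector $\vd/\sin\pi(s-s')$ is analytic and nonzero on the closed interval of integration, so $\bar v_z$ is analytic in $s'$. It is nonzero where $M$ is maximal, and thus has only finitely many zeros.

The signal also tolerates imperfect filling. A thermal state with band occupations $n_\pm$ corresponds to the even weight $f=n_--n_+$, since the part proportional to the identity carries no current. Here $1-f$ decays exponentially beyond a distance of order $|\mu|+T_{\rm at}$ from the initial nodes, where $\mu$ is the chemical potential and $T_{\rm at}$ the temperature. As $|\int\bm{\mathcal E}\,ds|\lesssim1/\delta$, Eq.~\eqref{eq:pump} changes only by $O(\mu^2+T_{\rm at}^2)$.

For the wavepacket protocol of Ref.~\cite{Roy}, with $\Delta=1$ and $M$ ramped within $(-2,2)$, the velocity $\vv$ on the node trajectories points along $z$. Equation~\eqref{eq:limit} then confirms the transverse Hall drift, even for packets that the node crosses, and adds a displacement along $\bE_5$.

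\subsection{Wavepacket drift and bound atoms due to $\bB_5$}

\subsubsection{An exact bound on the drift}

For $\Delta=1$ and $M=M_0+M'x$, Ref.~\cite{Roy} predicts that a packet with $k_y=\pi/2$ and energy $E$ drifts along $\bB_5\parallel\hat y$ at speed $2|M'|/E^2$. We now bound the true velocity for an arbitrary profile $M(x)$, writing $M'=\sup_x|M(x+1)-M(x)|$.

The $B$ site is displaced from the $A$ site by half a cell along $y$. Including this offset replaces $\xi$ by
\begin{equation}
\tilde\xi=2\cos(k_y/2)+2i\sin(k_y/2)\,\hat S,
\end{equation}
where $\hat S=e^{ik_x}$ translates by one cell. The velocity is $V=\partial_{k_y}H$, so $\{H,V\}=\partial_{k_y}H^2$. The diagonal blocks of $H^2$ are $m^2+4+2i\sin k_y(\hat S-\hat S^\dagger)$. The off-diagonal blocks are $[\tilde\xi,m]$ and its adjoint. It follows that
\begin{equation}
\|\{H,V\}\|\le4|\cos k_y|+M'|\cos(k_y/2)| .
\end{equation}
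Let $Q$ be the spectral projector on $H\ge E_0>0$. Differentiating $e^{-\tau H}QVQe^{-\tau H}$ in $\tau$ gives
\begin{equation}
QVQ=\int_0^\infty d\tau\,e^{-\tau H}Q\{H,V\}Q\,e^{-\tau H}. \label{eq:lyap}
\end{equation}
Hence, at $k_y=\pi/2$, every state with energies above $E_0$ satisfies at all times
\begin{equation}
\Big|\frac{d\langle y\rangle}{dt}\Big|\le\frac{M'}{2\sqrt2\,E_0}. \label{eq:bound}
\end{equation}
The same holds for energies below $-E_0$. For $E_0\simeq|E|$, the predicted speed exceeds this bound by the factor $4\sqrt2/|E|$. The parameters of Fig.~3 of Ref.~\cite{Roy} give $|E|\simeq0.2$, and thus a factor of about $28$.

The drift vanishes exactly when $M$ is constant along the uniform hopping axis $Y$ of the cubic lattice. In the unrotated model, all terms except the hopping $-2\cos p_Y$ carry the factor $(-1)^{X+Y}$. They therefore anticommute with a translation by one site along $Y$, and hence with $V_Y=2\sin p_Y$. On the invariant subspace $\cos p_Y=0$, which contains the nodes, we have $\{H,V_Y\}=0$ and $V_Y^2=4$. By Eq.~\eqref{eq:lyap}, states of positive energy do not drift, for any profile $M(X,Z)$. Zero modes can be chosen to move at speed $2$.

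The discrepancy has a known continuum counterpart. Reference~\cite{Roy} keeps the Berry velocity but omits the orbital-moment correction to the energy~\cite{Sundaram,Chen}. The two cancel for momenta perpendicular to the field, in agreement with the fact that nonzero Landau levels are even in the longitudinal momentum. Equation~\eqref{eq:bound} is a nonperturbative lattice version of this cancellation. It leaves intact the pseudomagnetic current of the zeroth level~\cite{Grushin}.

\subsubsection{Atoms bound to a twisted field}

A universal signal of $\bB_5$ is obtained by laying the loop out in space. Take a ring of $L$ cells along $x$, with parameters $K(x/L)$ and $\theta(x/L)$, and assume that $\theta$ has finitely many intervals of monotonicity. Fill all states of negative energy. We show that the number of atoms in excess of half filling, per transverse unit cell, is
\begin{align}
\delta N&=\frac{\mathcal S}{\pi^2}+O(L^{-1/2})\nonumber\\
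&=\frac1{8\pi^2}\sum_a\chi_a\int dx\,\vw_a\cdot(\nabla_{\mathbf r}\times\vw_a)+O(L^{-1/2}). \label{eq:helicity}
\end{align}
The second line follows from the first by Eq.~\eqref{eq:nodes}. It identifies $\delta N$ with the helicity of the axial field. The argument uses soliton charge counting~\cite{Goldstone,Rice}, together with a bound for the nearly gapless momenta.

At fixed $(k_y,k_z)$, the model is a chain with on-site energies $\pm m(x)$. The bond $A_xB_x$ has modulus $t_1=|1+e^{ik_y}|$, and the bond $B_xA_{x+1}$ has modulus $t_2(x)=|\Delta(x)e^{ik_y}-1|$. Their difference is
\begin{equation}
\eta=t_1-t_2=\frac{2(1+\Delta)(\cos k_y+\cos K)}{t_1+t_2}. \label{eq:eta}
\end{equation}
Let $\mathcal N(k_y,k_z)$ count the negative eigenvalues of the chain. We use the elementary fact that, on any isolated segment where $m>0$, this count equals the number of $B$ sites. This holds because $H$ is positive definite on one sublattice and negative definite on the other. For $m<0$ the count equals the number of $A$ sites.

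We continuously reduce both moduli in cell $x$ by an amount up to $\min(t_1,t_2)$, which leaves $\eta$ unchanged. Throughout this deformation, the inequality
\begin{equation}
(t_1|\psi_x|-t_2|\psi_{x+1}|)^2\ge t_1\eta|\psi_x|^2-t_2\eta|\psi_{x+1}|^2
\end{equation}
gives $\xi^\dagger\xi\ge\eta^2-O(1/L)$ after summation over $x$, and likewise for $\xi\xi^\dagger$. Since $[\xi,m]=O(1/L)$, we have
\begin{equation}
H^2\ge\min_x(m^2+\eta^2)-O(1/L).
\end{equation}
Call a momentum regular if this minimum exceeds $c/L$, with $c$ a sufficiently large constant. For regular momenta, the deformation preserves $\mathcal N$.

The deformed chain consists of dimers, except where $\eta$ changes sign. Each dimer has negative determinant, so it is half filled. A change from $\eta>0$ to $\eta\le0$ leaves an isolated $A$ site, with excess $-\frac12\sgn m$. The opposite change leaves a $BAB$ trimer, with excess $+\frac12\sgn m$. The sum of these excesses is the winding number of $m+i\eta$.

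The signs of $m$ and $\eta$ are those of $\theta-|k_z|$ and $\pi-|k_y|-K$. Therefore $\mathcal N-L$ is the winding number of the $(K,\theta)$ loop around $(\pi-|k_y|,|k_z|)$. The integral of this winding number over $k_y$ and $k_z$ is $4\mathcal S$.

By Eq.~\eqref{eq:eta}, the remaining momenta lie within $O(L^{-1/2})$ of the four projected loops. For these, we cut the original chain at each sign change of $m$. The resulting segments are half filled, and each cut changes $\mathcal N$ by at most one. Both $|\mathcal N-L|$ and the winding number are thus bounded by the number of monotonicity intervals of $\theta$. These momenta contribute $O(L^{-1/2})$, which proves Eq.~\eqref{eq:helicity}.

\section{Conclusions}\label{sec:concl}

We have found the slow-driving limit of the center-of-mass response to $\bE_5$ without assuming that particles follow their bands. In general it contains a finite pair term that semiclassics misses. With time-reversal symmetry, the response of filled bands to a cycle reduces to an area in momentum space, for any multiband model obeying (i)--(iii). In the optical lattice of Ref.~\cite{Roy}, the same area fixes the number of atoms bound to a twisted $\bB_5$. Both signals are density measurements on a half-filled gas.

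The results concern clean, noninteracting systems without a trap. We have not evaluated the constants in the error terms or shown that the exponents are optimal. For repeated cycles we have proved convergence at fixed $N$, without a rate. The results for $\bB_5$ are specific to the model~\eqref{eq:model}. Whether the area law survives interactions, or the limit $N\to\infty$ taken first, remains open.

\appendix

\section{Transition amplitudes at opposite momenta}\label{app:rec}

In this Appendix we prove Eq.~\eqref{eq:rec}. We first work on an interval $I\subset[0,1]$ that contains $s_0$ and on which $g\asymp\delta+|s-s_0|$ holds with the ordinary distance. The derivatives of $\vd$ are uniformly bounded.

Let $\mathbf n=\vd/g$. Choose a right-handed frame $(\ve_1,\ve_2,\mathbf n)$ that is parallel transported, $\dot\ve_j=-(\ve_j\cdot\dot{\mathbf n})\mathbf n$, and set $\kappa_j=\ve_j\cdot\dot{\mathbf n}/2$. Complex conjugation reflects $\vd$ in a plane. Reversing the reflected $\ve_2$ restores the orientation of the frame and flips only $\kappa_2$. In these frames, the propagators $W_\pm$ at $\pm\vk$ are generated by
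\begin{equation}
G_\pm=\frac g\eps\sigma_z-\kappa_1\sigma_y\pm\kappa_2\sigma_x .
\end{equation}

For a generic frame, both $\kappa_j$ are of order $1/g$. We choose $\ve_2(s_0)$ orthogonal to both $\vd(s_0)$ and $\dot\vd(s_0)$. The transport equation gives $\partial_s(g\,\ve_2\cdot\dot\vd)=g\,\ve_2\cdot\ddot\vd$, and so
\begin{equation}
\kappa_2(s)=\frac1{2g(s)^2}\int_{s_0}^s ds'\,g\,\ve_2\cdot\ddot\vd .
\end{equation}
On the range of integration $g(s')\lesssim g(s)$, and $|s-s_0|\lesssim g(s)$. Hence $|\kappa_2|\lesssim1$ and $|\dot\kappa_2|\lesssim1/g$.

Duhamel's formula reads
\begin{equation}
W_+-W_-=-2i\int_{s_1}^{s_2}ds\,\kappa_2\,W_+(s_2,s)\sigma_xW_-(s,s_1).
\end{equation}
With $\Lambda=\eps\kappa_2\sigma_y/g$, direct differentiation gives
\begin{equation}
\partial_s(W_+\Lambda W_-)=2\kappa_2W_+\sigma_xW_-+O(\eps/g^2).
\end{equation}
Where $\delta+|s-s_0|\ge\sqrt\eps$, we use this identity. The boundary terms and $\int\eps\,ds/g^2$ are then $O(\gamma)$. The rest of the interval is empty unless $\delta<\sqrt\eps$, in which case its length is $O(\sqrt\eps)=O(\gamma)$. Thus $\|W_+-W_-\|\lesssim\gamma$ for all $s_1,s_2\in I$.

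For a ramp we take $I=[0,1]$. For a cycle we take the part of $[0,1]$ within ordinary distance $1/2$ of $s_0$. Its complement is either an initial interval, on which $g$ is comparable to an increasing linear function, or a final one, on which $g$ is comparable to a decreasing linear function. By Eq.~\eqref{eq:adiab}, the complement changes the modulus of each amplitude by $O(\beta(0))$ or $O(\beta(s))$, respectively. This proves Eq.~\eqref{eq:rec}.

\section{Pair displacement and repeated cycles}\label{app:LZ}

Here we evaluate the last integral in Eq.~\eqref{eq:master}, following the usual reduction to the Landau--Zener problem~\cite{Hagedorn}. Near one trajectory we use the coordinates
\begin{equation}
\vk=\vw(s')+\sqrt\eps\,\mathcal D(s')^{-1}\vz,\qquad\vz\perp\mathcal D\dot\vw .
\end{equation}
With $u=|\mathcal D\dot\vw|$, the measure $T\,d^3k$ tends to $u|\det\mathcal D|^{-1}ds'\,d^2z$, with uniformly bounded density. The bound $p\lesssim\min(1,|\vz|^{-4})$ is integrable, so dominated convergence applies. The end caps of an open arc contribute $O(T\int\beta_0^2\delta^2d\delta)=O(\sqrt\eps)$.

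Fix $0<s'<1$ and $\vz\ne0$, and set $s=s'+\sqrt\eps\,\tau$. On $|\tau|\le\tau_0$, the two-level equation converges uniformly to
\begin{equation}
i\partial_\tau\psi=\bm\sigma\cdot(\vz-\tau\mathcal D\dot\vw)\psi .
\end{equation}
By Eq.~\eqref{eq:adiab}, the evolution outside this window changes the transition amplitude by $O(\tau_0^{-2})+o(1)$, for any fixed final time $s<1$. We let $\eps\to0$ and then $\tau_0\to\infty$. The Landau--Zener formula~\cite{Zener} gives $p\to0$ for $s<s'$, and
\begin{equation}
p\to p_\infty=e^{-\pi|\vz|^2/u}\qquad(s>s').
\end{equation}
Since $\int p_\infty\,d^2z=u$, we obtain Eq.~\eqref{eq:pair}.

For $N$ cycles, Eq.~\eqref{eq:master} and the dominating bound hold with $N$-dependent constants. The Berry term is multiplied by $N$. Between passages through the node, $p$ differs by $o(1)$ from its value $p_j$ after $j$ complete cycles. It suffices to show that $p_j$ has the same weak limit at $\vk$ and $-\vk$.

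Let $U(s)$ be the propagator. Let $F$ be the block of $U(1)$ between bands $n$ and $n+1$, in a locally smooth eigenbasis at $s=0$. This block is unitary up to $O(\eps)$. For a unitary matrix $F=e^{i\phi}F_0$, with $F_0\in SU(2)$ having diagonal entries $A$ and $A^*$, the Cayley--Hamilton theorem gives
\begin{equation}
p_j=p_1\,\mathcal U_{j-1}(\mathrm{Re}\,A)^2,
\end{equation}
where $\mathcal U_{j-1}$ is a Chebyshev polynomial. Up to $o(1)$, $p_j$ is therefore a linear combination of $1$ and of powers of $Z=F_{n+1,n+1}F_{nn}^*$ and $Z^*$. The coefficients are polynomials in $p_\infty$.

To find how fast $Z$ oscillates, we use
\begin{equation}
\eps\nabla U(1)=-iU(1)\int_0^1ds\,U^\dagger(\nabla H)U .
\end{equation}
The part $-[H,\mathbf Y]$ of $\nabla H$ contributes $O(\eps/\delta)=o(1)$, by the integration by parts used for Eq.~\eqref{eq:split}. For the block-diagonal part, the evolution is adiabatic before and after $s'$. This gives $\eps\nabla F_{\alpha\alpha}=-iF_{\alpha\alpha}\int_0^1\nabla E_\alpha\,ds+o(1)$, and hence
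\begin{equation}
\eps\nabla Z=-i\bar\vv Z+o(1),
\end{equation}
uniformly on compact sets with $0<s'<1$ and $\vz\neq0$.

A smooth test function $h(s',\vz)$ supported on such a set has $\eps\nabla h=O(\sqrt\eps)$. Integrating by parts in $\vk$ then yields $\int h\,\bar\vv Z^l\,ds'\,d^2z\to0$ for every $l\ge1$. As $\bar\vv\ne0$ almost everywhere and $|Z|\le1$, the powers $Z^l$ converge weakly to zero.

The weak limit of $p_j$ is thus a fixed polynomial in $p_\infty$, which is the same at $\vk$ and $-\vk$. Since $\vv$ is odd, the pair term tends to zero, and the area law holds for each fixed $N$.

\end{document}
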